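\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{convention}[theorem]{}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calT}{\mathcal T}
\newcommand{\Coh}{\mathfrak{Coh}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Ms}{\operatorname{M}_{\mathrm s}}
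\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ShHom}{\underline{\operatorname{Hom}}}
\newcommand{\ShEnd}{\underline{\operatorname{End}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fib}{\mathsf F}

\begin{document}

\title{The scheme structure of moduli of sheaves on a ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singularities of the moduli space of stable sheaves on a ribbon are those of the stack of square-zero Higgs fields on the underlying non-singular curve. We use this to find the multiplicities of the irreducible components, which for sheaves of odd generic length involve Fibonacci numbers, and to exhibit embedded components. We also determine the smooth locus of the compactified Jacobian with no restriction on the genera.
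\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper studies the moduli space of semi-stable sheaves on a ribbon as a scheme. Let $X$ be a ribbon of genus $g$ over an algebraically closed field of characteristic different from $2$. Write $C$ for its reduced curve, $\bar g$ for the genus of $C$ and $\calN$ for the nilradical, and set
\[
L:=\calN^{-1},\qquad \delta:=\deg L=g-2\bar g+1 .
\]
Let $\M(R,\chi)$ be the Simpson moduli space of semi-stable sheaves on $X$ of generic length $R$ and Euler characteristic $\chi$, and let $\Ms(R,\chi)$ be its stable locus.

Chen and Kass (\cite{CK}) studied the compactified Jacobian $\M(\calO_X,P_d):=\M(2,d+1-g)$. Its points come from generalized line bundles on $X$ and from the moduli space $\M_C(2,e)$ of rank $2$ bundles of degree $e:=d-\delta$ on $C$. They listed the irreducible components containing a stable generalized line bundle. For $\bar g\ge2$, they proved that $\M_C(2,e)$ gives one more component when $g\le4\bar g-3$, and they found the smooth locus when $g\ge4\bar g-2$. Savarese (\cite{Sav}) showed that the extra component disappears in the second range, and Savarese--Viviani (\cite{SV}) found the irreducible components and tangent spaces for all $R$. Most of these components are non-reduced, so their enumeration leaves open the question: \textbf{what is the scheme structure of the moduli space?}

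We answer this question locally at every stable sheaf. Given a sheaf $\calF$ on $X$ and a local generator $\epsilon$ of $\calN$, set
\[
\calH(\calF):=\ker(\epsilon\colon\calF\to\calF)/\epsilon\calF .
\]
This is a coherent sheaf on $C$. A \textbf{square-zero pair} is a coherent sheaf $\calH$ on $C$ together with a map $\phi\colon\calH\to\calH\otimes L$ such that $\phi^2=0$.

\begin{theoremalpha}\label{A}
Let $\calF$ be a pure sheaf on a ribbon $X$. After adjoining power series variables, the versal deformation rings of $\calF$ and of the square-zero pair $(\calH(\calF),0)$ are isomorphic. In particular, the singularity of $\Ms(R,\chi)$ at a stable sheaf $\calF$ depends only on $C$, $L$ and $\calH(\calF)$.
\end{theoremalpha}
This is contained in Theorem~\ref{model}. The ribbon is not assumed to be split or to lie on a smooth surface. At a generalized line bundle the equations are written out in Corollary~\ref{glb}.

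Our first application attaches multiplicities to the components. Let $Q(\calH)$ be the coordinate ring of the subscheme of the vector space $\Hom(\calH,\calH\otimes L)$ defined by the quadratic equations $\phi^2=0$. Set $\ell(L):=\dim_kQ(\calO_C)$, and let $\Fib_0=0$, $\Fib_1=1,\dots$ be the Fibonacci numbers.

\begin{theoremalpha}\label{B}
Let $Y$ be an irreducible component of $\Ms(R,\chi)$ and $\calF$ a general point of $Y$.
\begin{enumerate}
\item The multiplicity of $Y$ is $\dim_kQ(\calH(\calF))$.
\item Suppose $\delta>2\bar g-2$. If $R$ is even, the multiplicity is $2^b$, where $b$ is the length of $\calH(\calF)$. If $R$ is odd, it is $\ell(L)$, independently of $R$, $\chi$ and $Y$.
\item If $\delta\ge4\bar g-2$, then
\begin{equation}\label{fib}
\ell(L)=\sum_{i=0}^{\bar g}\binom{\bar g}{i}\Fib_{\delta-2\bar g+3-2i}.
\end{equation}
If $\delta=4\bar g-3$, this formula fails for every $C$ and $L$.
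\end{enumerate}
\end{theoremalpha}
For even $\bar g$ the sum equals $5^{\bar g/2}\Fib_{\delta-3\bar g+3}$. Thus on a rational ribbon of genus $g\ge0$, every component with $R$ odd has multiplicity $\Fib_{g+4}$.

Chen and Kass asked whether their extra component survives when $g>4\bar g-3$ (\cite[Question~4.8]{CK}). Savarese's negative answer concerns the underlying topological space. In the scheme, the component always survives. In the next statement, a \textbf{stratum} is a locus on which $\calH(\calF)$ has fixed rank and degree.

\begin{theoremalpha}\label{C}
Let $X$ be a ribbon.
\begin{enumerate}
\item The image of $\M_C(2,e)$, if non-empty, is an irreducible or embedded component of $\M(\calO_X,P_d)$.
\item Suppose $\delta\ge\max(2,2\bar g-1)$. Then this component is embedded, and the Cohen--Macaulay locus of $\M(\calO_X,P_d)$ is the set of stable generalized line bundles. Removing the embedded components from the stable locus leaves a local complete intersection.
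\item Suppose $\delta>5\bar g$. Then for all $R$ and $\chi$, the closure of every non-empty stratum of $\Ms(R,\chi)$ is an irreducible or embedded component.
\end{enumerate}
\end{theoremalpha}

Lastly, we remove both genus hypotheses from the description of the smooth locus in \cite[Cor.~4.14]{CK}.

\begin{theoremalpha}\label{D}
Let $X$ be a ribbon.
\begin{enumerate}
\item A stable sheaf $\calF$ is a smooth point of $\M(R,\chi)$ if and only if $\Hom(\calH(\calF),\calH(\calF)\otimes L)=0$.
\item If $H^0(L)\ne0$, in particular if $g\ge3\bar g-1$, then the smooth locus of $\M(\calO_X,P_d)$ is the set of stable line bundles.
\item Suppose $H^0(L)=0$ and $\operatorname{char}k=0$. Let $x\in\M(\calO_X,P_d)$ be a strictly semi-stable point, represented by a sum $\calE$ of two line bundles on $C$. Then $x$ is a smooth point exactly in the following cases:
\begin{itemize}
\item $\bar g\le1$;
\item $\bar g=2$ and $\Hom(\calE,\calE\otimes L)=0$;
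\item $\bar g=2$, $\delta=0$ and $L^2\not\cong\calO_C$.
\end{itemize}
\end{enumerate}
\end{theoremalpha}

Two things are not achieved here. Outside the stated ranges we give the multiplicity as the length of an explicit algebra, without a closed formula. We also do not claim to have found all embedded components (see Question~\ref{question}).

We now compare these results with earlier work. The closest is \cite{SV}, whose description of the irreducible components we use (Fact~\ref{SVfact}). The sheaf $\calH(\calF)$ appears in the tangent space formula given there, and the ``if'' direction of Theorem~\ref{D}(1) can be read off from that formula. The local structure at generically free sheaves was studied by Inaba (\cite{Ina}). Dr\'ezet (\cite{Dre}) studied the non-reducedness of the components with $R$ odd and identified their excess tangent space with $H^0(L)$, which is the first-order part of Theorem~\ref{A} in that case.

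The factor $2^b$ is not new for $R=2$ in the setting of nilpotent cones. It occurs in work of Hitchin and Hausel--Hitchin (\cite{Hit}, \cite{HH}); see also \cite{BF}, \cite{Hel}, \cite{P1}, and \cite{Lua} for Hilbert schemes of points. A nilpotent cone is defined by the characteristic polynomial of $\phi$, and this gives a different scheme from $\phi^2=0$ even in rank $2$. The difference accounts for the embedded component in Theorem~\ref{C}(2).

Comparing the deformations of two modules that differ by a projective one is a standard idea in Cohen--Macaulay approximation (see \cite{Ile}). Describing the algebra of a square-zero section by symmetric functions vanishing on diagonals is an idea of Feigin--Stoyanovsky (\cite{FS}). For $C=\mathbb P^1$ the length of this algebra is known (see \cite{AS}), and the line bundles on symmetric products that we use also occur in the study of secant varieties (\cite{ENP}).

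In Section~\ref{Spure} we connect a pure sheaf $\calF$ to $\calH(\calF)$ by two exact sequences. Section~\ref{Sdef} proves Theorem~\ref{A}, and Section~\ref{Sfib} computes $\ell(L)$. The remaining statements are proven in Section~\ref{Smod}.

\section*{Conventions}
\begin{convention}
$k$ is an \textbf{algebraically closed field of characteristic $\ne2$}. Sheaves are coherent, and \textbf{pure} means pure of dimension $1$.
\end{convention}
\begin{convention}
A \textbf{ribbon} is a projective $k$-scheme $X$ whose reduction $C$ is a connected non-singular curve and whose nilradical $\calN$ is square-zero and invertible on $C$. Its \textbf{genus} is $1-\chi(\calO_X)$. Sheaves on $C$ are regarded as sheaves on $X$.
\end{convention}
\begin{convention}
$\Coh(X)$ is the \textbf{stack of coherent sheaves} on $X$. The \textbf{split ribbon} is $X_0:=\Spec_C(\calO_C\oplus\calN)$, so $\Coh(X_0)$ is the stack of square-zero pairs. We call $\Coh(C)\subset\Coh(X_0)$ the \textbf{zero section}.
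\end{convention}
\begin{convention}
The \textbf{multiplicity} of an irreducible component is the length of the local ring at its generic point. \textbf{Artin rings} are local $k$-algebras with residue field $k$.
\end{convention}

\section{Pure Sheaves on a Ribbon}\label{Spure}
For a sheaf $\calF$ on $X$, let $\calF^{\calN}$ be the subsheaf killed by $\calN$, and set $\bar\calF:=\calF/\calF^{\calN}$. Then $\calH(\calF)=\calF^{\calN}/\calN\calF$, multiplication gives an isomorphism $\calN\otimes\bar\calF\cong\calN\calF$, and there is an exact sequence
\begin{equation}\label{can}
0\to\calH(\calF)\to\calF|_C\to\bar\calF\to0 .
\end{equation}
If $\calF$ is pure, then $\calN\calF$ and $\bar\calF$ are vector bundles on $C$. If $\calF$ is stable and $\delta\le0$, comparing the slopes of these two bundles shows that $\calN\calF=0$.

\begin{lemma}\label{Hprops}
\begin{enumerate}
\item A surjection $\calG'\to\calG$ whose kernel is locally free on $X$ induces an isomorphism $\calH(\calG')\cong\calH(\calG)$.
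\item $\calG$ and $\calH(\calG)$ have the same Hilbert polynomial if and only if $\calN\calG=0$.
\item If $\calI$ is a generalized line bundle with local indices $b_p$, then $\calH(\calI)\cong\calO_D$ for the divisor $D=\sum b_p\,p$ on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally, $\calH(\calG)$ is the cohomology of the periodic complex $\cdots\xrightarrow{\epsilon}\calG\xrightarrow{\epsilon}\cdots$. This complex is exact for a free module, which gives (1). For (2), the difference of the Hilbert polynomials is the sum of those of $\calN\calG$ and $\bar\calG$. For (3), the completed stalk of $\calI$ at $p$ is isomorphic to the ideal $(\epsilon,s^{b_p})$ of $k[[s,\epsilon]]/(\epsilon^2)$ (\cite[\S2]{CK}). Its cohomology is $(\epsilon)/(\epsilon s^{b_p})$.
\end{proof}

Recall that the stack of coherent sheaves of given rank and degree on $C$ is smooth and irreducible. Its general point is a vector bundle if the rank is positive, and is $\calO_D$ with $D$ reduced if the rank is zero. On $X$ we need the following result. For fixed $R$ and $\chi$, the rank and degree of $\calH(\calF)$ carry the same information as the ``complete type'' used in \cite{SV}.

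\begin{fact}[{\cite[Thms.~A, B]{SV}}]\label{SVfact}
In the stack of pure sheaves on $X$ with invariants $(R,\chi)$, the non-empty strata are locally closed and, with their reduced structure, smooth and irreducible. If $\delta\le2\bar g-2$, the closure of each is an irreducible component. If $\delta>\max(0,2\bar g-2)$, the irreducible components are the closures of the strata on which $\calH(\calF)$ has rank at most $1$, and for $R=2$ they all have dimension $g-1$.
\end{fact}

The main result of this section links $\calF$ to $\calH(\calF)$ through vector bundles on $X$.

\begin{proposition}\label{zigzag}
Let $\calF$ be a pure sheaf and $\calH:=\calH(\calF)$. There are exact sequences
\[
0\to\calP\to\calF'\to\calF\to0,\qquad 0\to\calP'\to\calF'\to\calH\to0
\]
with $\calP$ and $\calP'$ locally free on $X$ and $\Ext^1(\calP,\calF)=\Ext^1(\calP',\calH)=0$.
\end{proposition}
\begin{proof}
Fix an ample bundle $\calO_C(1)$. Choose $m$ so that $\calF|_C(m)$ is globally generated and $H^1$ vanishes for $\calF|_C(m)$, $(\calN\calF)(m)$ and $\calH(m)$. Choose a surjection $W:=\calO_C(-m)^{n}\to\calF|_C$, and let $K$ be the kernel of $W\to\bar\calF$. As $H^2$ vanishes on a curve, $K$ is the restriction of a vector bundle $\calP$ on $X$. Note that $\bar\calP=K$.

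The natural map $\ShHom(\calF,\calP)\to\ShHom(\bar\calF,K)$ is surjective at the generic point $\eta$, because $\calF_\eta$ is a sum of copies of $\calO_{X,\eta}$ and $\calO_{C,\eta}$. It is therefore surjective on $H^1$. Lifting the class of $0\to K\to W\to\bar\calF\to0$, we obtain a locally split extension $\calF'$ of $\calF$ by $\calP$ with $\bar\calF'\cong W$ over $\bar\calF$.

By Lemma~\ref{Hprops}(1) and \eqref{can}, we have $\calF'|_C=\calF|_C\times_{\bar\calF}W$. The map $W\to\calF|_C$ thus gives a splitting $\calF'|_C=\calH\oplus W$. Let $\calP'\subset\calF'$ be the preimage of $W$, so that $\calF'/\calP'=\calH$. Since $\calP'$ surjects onto $\bar\calF'$, we have $\calN\calP'=\calN\calF'$. Hence $\calP'|_C=W$, and $\calN\otimes\calP'|_C\to\calN\calP'$ is an isomorphism. By the local criterion of flatness, $\calP'$ is locally free.

Finally, $\Ext^1(\calP',\calH)=H^1(\calH(m))^n=0$. The sheaf $\calP^\vee\otimes\calF$ is an extension of $K^\vee\otimes\calF|_C$ by $K^\vee\otimes\calN\calF$. These have no $H^1$ because $K^\vee$ is a quotient of $\calO_C(m)^n$.
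\end{proof}

\section{Deformations of Sheaves on a Ribbon}\label{Sdef}
We prove Theorem~\ref{A} in two steps, first replacing $\calF$ with $\calH(\calF)$ and then $X$ with $X_0$.

\begin{definition}
Consider triples $(\mathfrak X,\mathfrak S,x)$ consisting of an algebraic stack locally of finite type, a smooth locally closed substack, and a $k$-point of the substack. Two triples are \textbf{smoothly equivalent} if some complete noetherian local ring is a versal deformation ring for both points, in such a way that the two substacks define the same ideal.
\end{definition}
This is an equivalence relation, since every versal ring is a power series ring over the miniversal one. It preserves the properties of being smooth, reduced, or a local complete intersection at $x$. It also preserves the property that $\mathfrak S$ is an irreducible (resp. embedded) component near $x$, and the multiplicity in the irreducible case. Indeed, all of these are unchanged by smooth morphisms and completion. The completed local ring of $\Ms(R,\chi)$ at $\calF$ is versal for $\calF$, so results about $\Coh(X)$ apply to $\Ms(R,\chi)$.

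\begin{lemma}\label{corr}
Let $\mathfrak E$ be the stack of exact sequences $0\to\calP\to\calG'\to\calG\to0$ on $X$ with $\calP$ locally free and $\Ext^1(\calP,\calG)=0$. The two morphisms $\mathfrak E\to\Coh(X)$ given by $\calG'$ and $\calG$ are smooth.
\end{lemma}
\begin{proof}
The first morphism makes $\mathfrak E$ an open subset of a relative Quot scheme, on which the obstruction space $\Ext^1(\calP,\calG)$ vanishes.

For the second, let $A'\to A$ be a small extension of Artin rings with kernel $k$. Suppose we are given a sequence over $A$ and a lift $\calG_{A'}$ of $\calG_A$. Lift $\calP_A$ to a vector bundle $\calP_{A'}$. By flatness there is an exact sequence
\[
\Ext^1_{X_{A'}}(\calG_{A'},\calP_{A'})\to\Ext^1_{X_A}(\calG_A,\calP_A)\to\Ext^2_X(\calG,\calP).
\]
The last group vanishes by Serre duality on the Gorenstein curve $X$. So the extension lifts.
\end{proof}

Over an affine open $U=\Spec B\subset C$, the map $\calO_X(U)\to B$ has a $k$-algebra section, which we call a \textbf{splitting}. A splitting identifies $X|_U$ with $X_0|_U$. If $\calN|_U$ is generated by $\epsilon$, two splittings satisfy $\sigma_2-\sigma_1=\epsilon\partial$ for a derivation $\partial$ of $B$. The next lemma shows that changing the splitting only conjugates the matrix of $\epsilon$.

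\begin{lemma}\label{conj}
In this situation, let $G$ be a finite $\calO_X(U)\otimes A$-module, flat over an Artin ring $A$. Let $\mathbf e$ be a tuple in $G$ that reduces to a $\sigma_1(B)$-basis of $G\otimes_Ak$ in which the matrix of $\epsilon$ has entries in $k$. Then $\mathbf e$ is a basis of $G$ over $\sigma_i(B)\otimes A$ for $i=1,2$. Let $\Phi_i$ be the corresponding matrix of $\epsilon$, and set
\[
\Psi:=\partial\Phi_1,\qquad \gamma(\Phi_1):=(1+\Psi)\bigl(1-\tfrac12\Psi\bigr)-\tfrac14\Phi_1\,\partial\Psi .
\]
Then $\gamma(\Phi_1)\equiv1$ modulo $\mathfrak m_A$, and $\Phi_2=\gamma(\Phi_1)\Phi_1\gamma(\Phi_1)^{-1}$.
\end{lemma}
\begin{proof}
By flatness, $\mathbf e$ is a basis for $\sigma_1$. Write $\Phi=\Phi_1$. For a column vector $v$ we have $\mathbf e\,\sigma_2(v)=\mathbf e\,\sigma_1(v+\Phi\,\partial v)$. Modulo $\mathfrak m_A$ the operator $\Phi\partial$ has square zero, so $1+\Phi\partial$ is bijective and $\mathbf e$ is a basis for $\sigma_2$. From
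\[
\epsilon\mathbf e=\mathbf e\,\sigma_1(\Phi)=\mathbf e\,\sigma_2(\Phi-\Phi_2\Psi)
\]
we get $\Phi_2=\Phi(1+\Psi)^{-1}$. Here $\Psi\equiv0$ modulo $\mathfrak m_A$.

Differentiating $\Phi^2=0$ twice gives $\Psi\Phi=-\Phi\Psi$ and $(\partial\Psi)\Phi+\Phi\,\partial\Psi=-2\Psi^2$. Hence $\Phi(\partial\Psi)\Phi=-2\Phi\Psi^2$ and $\Phi_2\Phi=0$. Therefore
\[
\gamma(\Phi)\,\Phi=\Phi(1-\Psi)\bigl(1+\tfrac12\Psi\bigr)+\tfrac12\Phi\Psi^2=\Phi\bigl(1-\tfrac12\Psi\bigr)=\Phi_2\,\gamma(\Phi).\qedhere
\]
\end{proof}

A splitting turns a flat family of pure sheaves on $X|_U$ into a family of vector bundles on $U$ with an $L$-valued endomorphism, and we may take the trace of that endomorphism.

\begin{corollary}\label{trace}
These local traces glue, and they define a morphism $\tr\colon\M(R,\chi)\to H^0(C,L)$ that sends every closed point to $0$.
\end{corollary}
\begin{proof}
Independence of the splitting can be checked over Artin rings and after shrinking $U$. We may then choose a basis of the closed fiber in which $\epsilon$ is in Jordan form, and apply Lemma~\ref{conj}. The resulting map from the moduli functor to $H^0(C,L)$ factors through $\M(R,\chi)$, which co-represents that functor. Over a field, a square-zero matrix has trace zero.
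\end{proof}

We need one formal lemma. In it, the tangent space $TD$ may be infinite-dimensional.

\begin{lemma}\label{hull}
Let $D\to D_1$ and $D\to D_2$ be smooth morphisms of functors of Artin rings satisfying conditions $(H_1)$ and $(H_2)$ of \cite{Sch}. If $TD_1$ and $TD_2$ are finite-dimensional, there are a complete noetherian local ring $S$ and a morphism $h_S\to D$ that is smooth over both $D_1$ and $D_2$.
\end{lemma}
\begin{proof}
Choose a finite-dimensional subspace $W\subset TD$ surjecting onto $TD_1$ and $TD_2$. Adjoining variables to a hull of $D_1$, we get a smooth morphism $h_S\to D_1$ with tangent map $W\to TD_1$. The inclusion $W\subset TD$ lifts it to $D$ modulo $\mathfrak m_S^2$, and smoothness of $D\to D_1$ extends this lift to all orders.

To see that $h_S\to D_2$ is smooth, take a small extension $A'\to A$, a point $\alpha\in h_S(A)$, and a lift $\xi\in D_2(A')$ of its image. The image of $\alpha$ in $D(A)$ lifts to $A'$, hence so does its image in $D_1(A)$, and hence so does $\alpha$. The image of such a lift differs from $\xi$ by the action of $TD_2$. Since $W\to TD_2$ is surjective, we can correct the lift.
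\end{proof}

\begin{proposition}\label{split}
For every sheaf $\calH$ on $C$, the triples $(\Coh(X),\Coh(C),\calH)$ and $(\Coh(X_0),\Coh(C),\calH)$ are smoothly equivalent. When $\calH$ is a vector bundle, the equivalence preserves the trace.
\end{proposition}
\begin{proof}
Cover $C$ by two affine opens $U_1,U_2$ such that $\calH$ and $\calN$ are free on $U:=U_1\cap U_2$. Fix a generator $\epsilon$ of $\calN|_U$, a basis of $\calH|_U$, and a splitting $\sigma_i$ over each $U_i$. Let $D_X(A)$ be the set of isomorphism classes of deformations $\calG$ of $\calH$ on $X$, equipped with a lift of the basis to $\calG(U)$. Flat modules and their sections glue over fiber products of Artin rings, so $D_X$ satisfies $(H_1)$ and $(H_2)$. It is smooth over the deformation functor of $\calH$ on $X$, because sections lift over the affine set $U$. Define $D_{X_0}$ in the same way.

Consider tuples $(\calG_1,\calG_2,\mathbf e_1,\mathbf e_2)$, where $\calG_i$ is a deformation of $\calH|_{U_i}$ on $X_0|_{U_i}$ and $\mathbf e_i$ is a lift of the basis to $\calG_i(U)$. Let $\Phi_i$ be the matrix of $\epsilon$ in $\mathbf e_i$. Then $D_{X_0}$ classifies the tuples with $\Phi_2=\Phi_1$. By Lemma~\ref{conj}, $D_X$ classifies the tuples with $\Phi_2=\gamma(\Phi_1)\Phi_1\gamma(\Phi_1)^{-1}$. In both cases the gluing is the one sending $\mathbf e_1$ to $\mathbf e_2$.

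Replacing $\mathbf e_2$ with $\mathbf e_2\gamma(\Phi_1)$ is therefore an isomorphism $D_X\cong D_{X_0}$. It does not change $\calG_1$ or $\calG_2$, so it preserves the trace and the condition $\calN\calG=0$. Now apply Lemma~\ref{hull}.
\end{proof}

\begin{theorem}\label{model}
Let $\calF$ be a pure sheaf on $X$ and $\mathfrak S$ its stratum. Then $(\Coh(X),\mathfrak S,\calF)$ is smoothly equivalent to $(\Coh(X_0),\Coh(C),\calH(\calF))$. If $\calF$ is general in $\mathfrak S$, then $\calH(\calF)$ is a general sheaf of its rank and degree.
\end{theorem}
\begin{proof}
Let $\mathfrak Z$ be the fiber product of two copies of $\mathfrak E$ over the middle term $\calG'$. By Lemma~\ref{corr}, the two quotients define smooth morphisms $q_1,q_2\colon\mathfrak Z\to\Coh(X)$. Proposition~\ref{zigzag} gives a point $z$ with $q_1(z)=\calF$ and $q_2(z)=\calH(\calF)$. By Lemma~\ref{Hprops}(1), we have $\calH(q_1(z'))\cong\calH(q_2(z'))$ for all $z'$. Lemma~\ref{Hprops}(2) then shows that the reduced substacks $q_1^{-1}(\mathfrak S)$ and $q_2^{-1}(\Coh(C))$ agree near $z$. Together with Proposition~\ref{split}, this proves the first claim. The second follows because $q_1$ and $q_2$ are open and $\mathfrak S$ is irreducible.
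\end{proof}

For $b\ge1$, let $r_1,\dots,r_b$ be the coefficients of the remainder of $(v_1s^{b-1}+\dots+v_b)^2$ on division by $s^b+u_1s^{b-1}+\dots+u_b$, and set
\[
\mathsf A_b:=k[[u_1,\dots,u_b,v_1,\dots,v_b]]/(r_1,\dots,r_b).
\]

\begin{corollary}\label{glb}
Up to power series variables, the versal ring of a generalized line bundle with local index sequence $(b_1,\dots,b_n)$ is $\mathsf A_{b_1}\widehat\otimes\cdots\widehat\otimes\,\mathsf A_{b_n}$. This ring is a complete intersection.
\end{corollary}
\begin{proof}
By Lemma~\ref{Hprops}(3), we must deform the pair $(\calO_D,0)$. The Hilbert scheme of points of $C$ is smooth over $\Coh(C)$. So a versal family is given by the divisors $D'$ near $D$ together with a square-zero section of $L|_{D'}$, and this gives the stated ring.

The monic polynomials of degree $b$ with root multiplicities $m_1,\dots,m_j$ contribute to $\{r_1=\dots=r_b=0\}$ a locus of dimension $\sum(1+\lfloor m_i/2\rfloor)\le b$. Hence $r_1,\dots,r_b$ is a regular sequence.
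\end{proof}

\section{Square-zero Sections of a Line Bundle}\label{Sfib}
Here we prove Theorem~\ref{B}(3), using the symmetric products $C_n$ of $C$. For a line bundle $N$ on $C$, let $S_n(N)$ be the descent of $N^{\boxtimes n}$ to $C_n$. Let $\Lambda_n(N)$ be the determinant of the tautological bundle with fibers $H^0(N|_D)$. Let $\Delta\subset C_n$ be the discriminant, which is reduced since $\operatorname{char}k\ne2$, and let $u\colon C_n\to\Pic^n(C)$ be the Abel map. We use the standard identities
\[
\Lambda_n(N)=S_n(N)\otimes\Lambda_n(\calO_C),\qquad \Lambda_n(\calO_C)^2=\calO(-\Delta),\qquad \omega_{C_n}=\Lambda_n(\omega_C).
\]
The space $H^0(S_n(N))$ consists of the symmetric tensors in $H^0(N)^{\otimes n}$, so it is dual to $\Sym^n(H^0(N)^*)$. Restriction to the ample divisor $C_{n-1}+p$, whose class we call $x$, gives
\begin{equation}\label{res}
0\to S_n(N(-p))\to S_n(N)\to S_{n-1}(N)\to0 .
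\end{equation}
If $\deg N=n+\bar g-1$, then $\Lambda_n(N)$ is the inverse of the determinant of cohomology of $N(-D)$. It is thus $u^*\calO(\Theta)$ for a translate $\Theta$ of the theta divisor, and we call its class $\theta$. It follows that $B_n:=S_n(L)(-\Delta)$ has numerical class
\[
a_nx+2\theta,\qquad a_n:=\delta-2\bar g+2-2n .
\]

\begin{lemma}\label{graded}
The degree $n$ part of $Q(\calO_C)$ is dual to $H^0(C_n,B_n)$.
\end{lemma}
\begin{proof}
The ring $Q(\calO_C)$ is the quotient of $\Sym(H^0(L)^*)$ by the quadrics $f\mapsto\lambda(f^2)$, for $\lambda\in H^0(L^2)^*$. The dual of its degree $n$ part consists of the symmetric tensors killed by multiplying the first two factors. These are the symmetric sections of $L^{\boxtimes n}$ vanishing on a diagonal, that is, the sections of $S_n(L)$ vanishing on $\Delta$.
\end{proof}

In characteristic zero the next lemma follows from Kodaira vanishing. The last step of the proof below is an argument of Pareschi and Popa (\cite{PP}).

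\begin{lemma}\label{vanish}
If $n\le\delta-3\bar g+2$, then $H^i(C_n,B_n)=0$ for $i>0$.
\end{lemma}
\begin{proof}
First, if $H^1(N)=0$, then $S_j(N)$ has no higher cohomology for $j\le n$. This holds for $N(mp)$ with $m\gg0$, by ampleness, and we descend on $m$ using \eqref{res}. For $m\ge1$ the point $p$ is not a base point of $N(mp)$. So the restriction map on sections is dual to multiplication by a non-zero linear form, and is surjective, as required.

In particular, if $N$ has no cohomology, then neither has $S_j(N)$ for $1\le j\le n$. By \eqref{res}, the property that $H^i(S_j(N))=0$ for all $i<j\le n$ passes from $N$ to $N(-p)$. Every line bundle without sections is a subsheaf of one without cohomology, so it has this property. By Serre duality, $\Lambda_n(N)$ has no higher cohomology whenever $H^1(N)=0$.

Now write $L=N_1\otimes N_2$ with $\deg N_1=n+\bar g-1$. Then $\deg N_2\ge2\bar g-1$ and $B_n=u^*\calO(\Theta)\otimes\Lambda_n(N_2)$. Put $\mathcal K:=Ru_*\Lambda_n(N_2)$. Twisting $\mathcal K$ by an algebraically trivial line bundle amounts to twisting $N_2$ by a line bundle of degree $0$. So every such twist has cohomology only in degree $0$, and the Fourier--Mukai transform $\widehat{\mathcal K}$ is a vector bundle. The transform of $\calO(-\Theta)$ is a line bundle $\mathcal J$ placed in degree $\bar g$. Since the transform is an equivalence (\cite{Muk}),
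\[
H^i(B_n)=\Hom(\calO(-\Theta),\mathcal K[i])=H^{i+\bar g}(\mathcal J^{-1}\otimes\widehat{\mathcal K}),
\]
and this vanishes for $i>0$.
\end{proof}

\begin{lemma}\label{euler}
If $a_n\ge0$, then $\chi(B_n)=\sum_{i+j=n}\binom{\bar g}{i}\binom{a_n+j}{j}$.
\end{lemma}
\begin{proof}
Lifting $(C,L)$, we may work in characteristic zero. Macdonald's formulas (\cite{Mac}) give $\int x^{n-i}\theta^i/i!=\binom{\bar g}{i}$ and
\[
\operatorname{td}(C_n)=\Bigl(\frac{x}{1-e^{-x}}\Bigr)^{n-\bar g+1}\exp\Bigl(\frac{\theta}{e^x-1}-\frac{\theta}{x}\Bigr).
\]
By Riemann--Roch and the substitution $z=1-e^{-x}$,
\[
\chi(B_n)=\operatorname*{Res}_{x=0}\frac{e^{a_nx}(2-e^{-x})^{\bar g}}{(1-e^{-x})^{n+1}}\,dx=\operatorname*{Res}_{z=0}\frac{(1+z)^{\bar g}}{(1-z)^{a_n+1}}\,\frac{dz}{z^{n+1}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Suppose $\delta\ge4\bar g-3$. Then $a_n\ge0$ implies $n\le\delta-3\bar g+2$, so $h^0(B_n)=\chi(B_n)$ for these $n$. For $0\le i\le\bar g$ we have $a_i\ge-1$ and $a_{i+j}=a_i-2j$. Hence
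\[
\sum_{n\,:\,a_n\ge0}h^0(B_n)=\sum_{i=0}^{\bar g}\binom{\bar g}{i}\sum_{0\le2j\le a_i}\binom{a_i-j}{j}=\sum_{i=0}^{\bar g}\binom{\bar g}{i}\Fib_{a_i+1},
\]
which is the right side of \eqref{fib}. By Lemma~\ref{graded}, it remains to consider the $n$ with $a_n<0$.

If $\delta\ge4\bar g-2$, such an $n$ exceeds $\bar g$. Then $C_n$ is covered by lines in the fibers of $u$. On these $B_n$ has degree $a_n<0$, so $h^0(B_n)=0$ and \eqref{fib} holds.

If $\delta=4\bar g-3$, then $a_{\bar g}=-1$ and $B_{\bar g}=\Lambda_{\bar g}(\omega_C)\otimes\Lambda_{\bar g}(L\otimes\omega_C^{-1})$. Both $\omega_C$ and $L\otimes\omega_C^{-1}$ have $\bar g$ independent sections, whose determinants are non-zero sections of the two factors. So $h^0(B_{\bar g})>0$, and $\ell(L)$ exceeds the right side of \eqref{fib}.
\end{proof}

In low degree, $\ell(L)$ is not a function of $\delta$ and $\bar g$. For $\bar g=3$, the length $\ell(\omega_C)$ is $5$ if $C$ is hyperelliptic and $4$ otherwise.

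\section{Moduli of Sheaves on a Ribbon}\label{Smod}
We now apply Theorem~\ref{model} to the Simpson moduli space. Throughout, we use the forgetful morphism $\Coh(X_0)\to\Coh(C)$. It is a retraction onto the zero section, and its fiber over $\calH$ is the cone $\Spec Q(\calH)$.

\subsection{Global Structure}
We begin with multiplicities.

\begin{proof}[Proof of Theorem~\ref{B}(1) and (2)]
The stratum of a general point $\calF$ of $Y$ is dense in $Y$. By Theorem~\ref{model}, the zero section is an irreducible component of $\Coh(X_0)$ near $\calH(\calF)$, with the same multiplicity as $Y$. Pull back to a connected smooth chart $T\to\Coh(C)$. The local ring at the generic point of the zero section is the local ring of the generic fiber at its vertex, and it has residue field $k(T)$. That fiber is a cone with isolated vertex, so it is finite, and the multiplicity is its degree. By generic flatness this is $\dim_kQ(\calH)$ for general $\calH$. Since $\calH(\calF)$ is general, (1) follows.

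Suppose $\delta>2\bar g-2$. Then $\calH(\calF)$ has rank at most $1$. For $\delta>0$ this is Fact~\ref{SVfact}, and otherwise $C=\mathbb P^1$ and $\calF$ is a line bundle on $C$. The rank has the parity of $R$. If $R$ is even, then $\calH(\calF)=\calO_D$ with $D$ reduced of degree $b$, and $Q(\calO_D)=k[t_1,\dots,t_b]/(t_1^2,\dots,t_b^2)$. If $R$ is odd, then $\calH(\calF)$ is a line bundle and $Q(\calH(\calF))=Q(\calO_C)$.
\end{proof}

We turn to embedded components. Let $\calT$ be the ideal sheaf on $\M(\calO_X,P_d)$ generated by the coordinates of $\tr$. It is nilpotent by Corollary~\ref{trace}.

\begin{lemma}\label{support}
If $H^0(L)\ne0$, the support of $\calT$ is the image of $\M_C(2,e)$.
\end{lemma}
\begin{proof}
The complement of this image consists of the stable generalized line bundles (\cite[\S3]{CK}). A deformation of one over an Artin ring $A$ is generically free over $\calO_X\otimes A$, so its trace is zero. Thus $\calT$ vanishes there.

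Conversely, a non-zero $f\in H^0(L)=\Hom(\calN,\calO_C)$ defines an embedded deformation of $C\subset X$ over $k[\alpha]/(\alpha^2)$, given locally by $\epsilon=\alpha f(\epsilon)$. Any semi-stable rank $2$ bundle $\calE$ on $C$ extends to a bundle on this deformation. The resulting deformation of $\calE$ on $X$ has trace $2\alpha f\ne0$. So the stalk of $\calT$ at the point of $\calE$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1) and (2)]
The image of $\M_C(2,e)$ is closed and irreducible. If $H^0(L)\ne0$, it is the support of an ideal sheaf, so its generic point is an associated point. If $H^0(L)=0$, then $\delta\le\bar g-1$. Either $\delta\le0$ and the image is the whole space, or $\bar g\ge2$ and $g\le4\bar g-3$, in which case it is an irreducible component by \cite[Thm.~4.7]{CK}. This proves (1).

Under the hypothesis of (2), the image is not an irreducible component, by \cite[Thm.~4.7]{CK} for $\bar g\le1$ and by \cite{Sav} for $\bar g\ge2$. So it is embedded, and none of its points is Cohen--Macaulay. At all other points the moduli space is a local complete intersection by Corollary~\ref{glb}.

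It remains to show that the subscheme defined by $\calT$ is a local complete intersection at a stable bundle $\calE$ on $C$. On the stable locus, $\calT$ is then exactly the ideal of functions with nowhere dense support. By Proposition~\ref{split} we may take $X=X_0$. Stability and Serre duality give $H^1(\ShEnd(\calE)\otimes L)=0$. So, near $\calE$, the pairs $(\calE',\psi)$ with $\psi\colon\calE'\to\calE'\otimes L$ traceless form a smooth stack of dimension $4\bar g-4+3(\delta-\bar g+1)$. By Cayley--Hamilton, the condition $\psi^2=0$ is $\det\psi=0$, which consists of $h^0(L^2)=2\delta-\bar g+1$ equations. The expected dimension is $\delta+2\bar g-2=g-1$, and this is the actual dimension by Fact~\ref{SVfact}.
\end{proof}

For larger $R$ we replace the trace with the determinant. To show that it is non-zero we need the following lemma.

\begin{lemma}\label{hecke}
Let $V$ be a general vector bundle of rank $c\ge2$ and any given degree on $C$. There are a direct sum of line bundles $W$ and an effective divisor $D$ of degree $4\bar g+1$ with $W(-D)\subset V\subset W$.
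\end{lemma}
\begin{proof}
There are four subspaces $K_1,\dots,K_4\subset k^c$ such that only scalars preserve all four. To see this, let $\Pi_j$ be the space of polynomials in $z$ of degree less than $j$, and write $k^c=\Pi_m\oplus\Pi_{m'}$ with $m'\in\{m,m+1\}$. Take the two summands, the graph of the inclusion $\Pi_m\to\Pi_{m'}$, and the graph of $z\colon\Pi_{m'-1}\to\Pi_{m'}$. An endomorphism preserving these acts on both summands by $z^j\mapsto z^jq$ for a single polynomial $q$, and degrees force $q$ to be constant.

Choose points $x_1,\dots,x_{\bar g}$ with $H^0(\omega_C(-\sum x_j))=0$. Given points $p_{ij}$, for $1\le i\le4$ and $1\le j\le\bar g$, consider the $\psi\in\mathfrak{gl}_c\otimes H^0(\omega_C)$ such that $\psi(p_{ij})$ preserves $K_i$ for all $i,j$. When $p_{ij}=x_j$, every such $\psi$ is scalar. By semicontinuity the same holds for general distinct $p_{ij}$, which we now fix.

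Let $V_0\subset\calO_C^c$ be the sheaf of sections whose value at $p_{ij}$ lies in $K_i$. Deform $V_0$ by varying these $4\bar g$ subspaces and the $c$ line bundle summands of $\calO_C^c$. Suppose $\psi\in H^0(\ShEnd(V_0)\otimes\omega_C)$ annihilates the image of the Kodaira--Spencer map. Pairing $\psi$ with the variations of the subspace at $p_{ij}$, a residue computation shows that $\psi$ preserves the kernel of $V_0|_{p_{ij}}\to k^c$. So $\psi$ extends to $\calO_C^c$, where it preserves the chosen subspaces, and hence it is scalar. As $\det V_0$ varies in all directions, $\psi=0$. The family therefore contains a general bundle of degree $\deg V_0$.

A modification at one more point, along an arbitrary subspace of the fiber, followed by a twist, yields a general bundle of any degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(3)]
Let $c$ be the rank of $\calH(\calF)$ on the stratum. If $c\le1$, apply Fact~\ref{SVfact}. If $c\ge2$, by Theorem~\ref{model} it suffices to find an ideal sheaf, on the stack of square-zero pairs $(V,\phi)$ with $V$ a bundle of rank $c$, whose support is the zero section. We take the ideal generated by the coordinates of $\det\phi\in H^0(L^c)$.

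We have $\det(\phi)\,\phi=\operatorname{adj}(\phi)\,\phi^2=0$. If a pair over an Artin ring has $\phi\ne0$ on the closed fiber, then some entry of $\phi$ is generically a unit, so $\det\phi=0$. Thus the support lies in the zero section.

Now let $V$ be general, and take $W$ and $D$ as in Lemma~\ref{hecke}. As $\delta>5\bar g$, there is a non-zero $f\in H^0(L(-D))$. If $\pi_1,\dots,\pi_c$ are the projectors onto the summands of $W$, then $f\pi_i$ maps $V$ to $V\otimes L$. Over $k[t_1,\dots,t_c]/(t_1^2,\dots,t_c^2)$, the map $\phi:=\sum t_if\pi_i$ satisfies
\[
\phi^2=0,\qquad\det\phi=t_1\cdots t_cf^c\ne0 .
\]
So the support contains $(V,0)$. Being closed, it is the whole zero section.
\end{proof}

For $\delta\le2\bar g-2$ the conclusion of Theorem~\ref{C}(3) holds by Fact~\ref{SVfact}. We do not know the answer to the following.

\begin{question}\label{question}
Does Theorem~\ref{C}(3) hold for $R\ge3$ and $2\bar g-2<\delta\le5\bar g$? Can $\Ms(R,\chi)$ have an embedded component that is not the closure of a stratum?
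\end{question}

\subsection{Local Structure}
It remains to determine the smooth locus.

\begin{proof}[Proof of Theorem~\ref{D}(1) and (2)]
Set $\calH:=\calH(\calF)$. By Theorem~\ref{model}, we must decide when $\Coh(X_0)$ is smooth at $(\calH,0)$. If $\Hom(\calH,\calH\otimes L)=0$, then $\phi=0$ on every deformation of $\calH$. The stack then agrees with $\Coh(C)$ near this point, so it is smooth.

Conversely, suppose it is smooth and $\calH\ne0$. The forgetful morphism is surjective on tangent spaces, as it has a section, so it is smooth at $(\calH,0)$. Its fiber $\Spec Q(\calH)$ is then smooth at the vertex. Since that fiber is defined by quadrics, every $\phi\colon\calH\to\calH\otimes L$ has square zero.

This has two consequences. The torsion subsheaf of $\calH$ is a direct summand isomorphic to its twist by $L$, so it vanishes. Taking $\phi$ scalar, we see that $H^0(L)=0$, so $\delta\le\bar g-1$. If $\bar g=0$, then $\calF=\calH$ is a line bundle on $C$ and we are done. If $\bar g\ge1$, then $\delta\le2\bar g-2$, and the zero section is an irreducible component by Fact~\ref{SVfact}. By smoothness it equals $\Coh(X_0)$ near $(\calH,0)$, so $\Hom(\calH,\calH\otimes L)=0$. This proves (1).

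If $H^0(L)\ne0$, Lemma~\ref{support} shows that $\M(\calO_X,P_d)$ is non-reduced at every point that is not a stable generalized line bundle. By (1) and Lemma~\ref{Hprops}(3), a stable generalized line bundle is a smooth point exactly when it is a line bundle. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(3)]
Write $\M:=\M(\calO_X,P_d)$, $\M_C:=\M_C(2,e)$ and $\calE=N_1\oplus N_2$. In characteristic zero, taking invariants is exact, so the integral scheme $\M_C$ is a closed subscheme of $\M$. It is an irreducible component by the proof of Theorem~\ref{C}(1). Hence $\M$ is smooth at $x$ if and only if $\M_C$ is smooth at $x$ and $\M=\M_C$ near $x$.

The space $\M_C$ is a point for $\bar g=0$ and is $C_2$ for $\bar g=1$. By Narasimhan--Ramanan (\cite{NR}), it is smooth for $\bar g=2$, and singular at all strictly semi-stable points for $\bar g\ge3$. So we assume $\bar g\le2$ and decide when $\M=\M_C$ near $x$. Since $\calE$ is the closed point of the semi-stable stack over $x$, every open substack containing $\calE$ contains the preimage of a neighborhood of $x$.

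If $\Hom(\calE,\calE\otimes L)=0$, then $\Coh(X)=\Coh(C)$ near $\calE$ by Proposition~\ref{split}, so $\M=\M_C$ near $x$. Otherwise we may assume $\Hom(N_2,N_1\otimes L)\ne0$. Then $0\le\delta\le\bar g-1$. When $\delta=0$, we have $N_2=N_1\otimes L$ and $\M_{\mathrm{red}}=\M_C$, so $x$ is smooth as soon as the versal ring of the pair $(\calE,0)$ is reduced. There are four cases.

\emph{Case 1: $\bar g=2$ and $\delta=1$.} Here $\chi(\ShEnd(\calE)\otimes L)=0$, and a general sum $\calE'$ of two line bundles of degree $e/2$ has $\Hom(\calE',\calE'\otimes L)=0$. So the non-vanishing of this group defines a divisor through $\calE$ in the stack of semi-stable bundles on $C$. The strictly semi-stable locus is a proper closed subset. It is irreducible, being swept out by extensions of line bundles, and it is not contained in the divisor. It therefore contains no component of the divisor. Thus $x$ is a limit of stable points that are singular by (1), and $x$ is singular.

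\emph{Case 2: $\bar g=2$, $\delta=0$ and $L^2\cong\calO_C$.} Let $\pi$ be the connected \'etale double cover defined by $L$. Then $\calE=\pi_*\pi^*N_1$. For a general deformation $N$ of $\pi^*N_1$, the bundle $\pi_*N$ is stable and isomorphic to $\pi_*N\otimes L$. Again $x$ is a limit of singular points.

\emph{Case 3: $\delta=0$ and $L^2\not\cong\calO_C$.} Let $S$ be the miniversal ring of $\calE$ on $C$, which is regular of dimension $4\bar g-2$. The space $\Hom(\calE,\calE\otimes L)$ is spanned by a single map $\phi_0$. Let $\mathfrak p\subset S$ be generated by the entries of a minimal complex $S\to S^r$ computing the cohomology of the twisted endomorphisms of the versal bundle. Deformations of $\calE$ together with a map $\phi$ deforming $0$ are parameterized by $S[[v]]/(v\mathfrak p)$. Since $H^0(L)=H^0(L^2)=0$, every such $\phi$ has zero trace and determinant, so $\phi^2=0$ holds automatically.

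The tangent space of $S/\mathfrak p$ is the kernel of
\[
[\phi_0,\,\cdot\,]\colon H^1(\ShEnd(\calE))\to H^1(\ShEnd(\calE)\otimes L).
\]
This kernel is $H^1(\calO_C)\cdot\mathrm{id}\oplus\Ext^1_C(N_2,N_1)$. The extensions $0\to N\to\calE'\to N\otimes L\to0$, with $N$ near $N_1$, form a smooth family to which $\phi_0$ extends, and its Kodaira--Spencer map is an isomorphism onto this kernel. Hence $S/\mathfrak p$ is regular. So $v\mathfrak p=(v)\cap\mathfrak p$ is a radical ideal, and $x$ is smooth.

\emph{Case 4: $\bar g=1$, $\delta=0$ and $L^2\cong\calO_C$.} Every deformation of $\calE$ on $C$ is a sum of line bundles. Choose coordinates $t_1,t_2$ so that $t_1=0$ is the locus where their ratio remains $L$. A map $\phi$ has two off-diagonal entries $v,w$, each killed by $t_1$, and $\phi^2=0$ means $vw=0$. The ring $k[[t_1,t_2,v,w]]/(t_1v,t_1w,vw)$ is reduced, so $x$ is smooth.
\end{proof}

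The bound $g\ge3\bar g-1$ in Theorem~\ref{D}(2) is the best possible for every $\bar g\ge2$. If $g\le3\bar g-2$, we can choose $L$ with $H^0(L)=0$. For $e$ even, a general sum $\calE$ of two line bundles of degree $e/2$ then satisfies $\Hom(\calE,\calE\otimes L)=0$. By semicontinuity so does a general stable rank $2$ bundle on $C$, which is therefore a smooth point.

\end{document}
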